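\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{assumption}[definition]{Assumption}

\newcommand\GG{\mathbb{G}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\Erw{\mathbb{E}}
\newcommand\pr{\mathbb{P}}
\newcommand\cK{\mathcal{K}}
\newcommand\cT{\mathcal{T}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\newcommand\eul{\mathrm{e}}
\newcommand\dTV{d_{\mathrm{TV}}}
\newcommand\whp{w.h.p.}
\newcommand\Whp{W.h.p.}

\begin{document}

\title{Warning Propagation: a correction and a short proof}
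\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warning Propagation is a message passing scheme which describes peeling processes and many similar recursive procedures.
Cooley, Lee and Ravelomanana stated that on a sparse multi-type random graph it essentially stops after a bounded number of rounds, provided that the distribution of the messages tends to a stable fixed point.
We show that this statement is false for the parity rule on random cubic graphs, and we give a short first moment proof of a corrected version for the same class of graphs.
The correction is that a certain spectral radius $\rho$ should be less than $1$.
This follows from stability if the rule is monotone, or if the expected number of times that a message on the limiting tree changes is finite.
If $\rho>1$, then the conclusion always fails.
\hfill[MSc: 05C80]
\end{abstract}

\maketitle

\section{Introduction}

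\subsection{Motivation and contributions}

Many substructures of random graphs and formulas are found by repeating a local operation until nothing changes.
Deleting vertices of small degree leads to the core of a graph~\cite{Pittel}, and the Unit Clause and Pure Literal rules simplify a formula in a similar manner.
Any bounded number of rounds of such a procedure can be analysed on a Galton-Watson tree.
The difficulty is to show that the remaining rounds, of which there may be very many, have little effect.

Cooley, Lee and Ravelomanana~\cite{CLR} proposed one theorem to deal with this difficulty for all such procedures, phrased in terms of Warning Propagation.
Our aim is to give a simpler proof.
However, the theorem cannot be proved exactly as it is printed, because it has a counterexample.
We therefore identify the missing hypothesis and prove the theorem under it, with no further restriction on the random graph.
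We also show that the hypothesis is automatic for monotone procedures, and that it is necessary except possibly in a critical case, which we leave open.

\subsection{Random graph model}

We work with the random graphs $\GG$ of~\cite{CLR}.
The vertex set $V$ is divided into classes $V_1,\ldots,V_k$ of possibly random sizes $n_i=\Theta(n)$, where $k$ is fixed and $n\to\infty$.
Vertices of $V_i$ have \emph{type} $i$, and a directed edge from $V_i$ to $V_j$ has type $(i,j)$.
A random vector $\cZ_i$ describes how many neighbours of each type a vertex of type $i$ has.
Roughly, $\GG$ should be uniformly distributed given its degrees, and should locally resemble the Galton-Watson tree determined by $\cZ=(\cZ_1,\ldots,\cZ_k)$.
The precise conditions are in Assumption~\ref{ass}.

\subsection{Warning Propagation}

Messages come from a finite alphabet $\Sigma$, which is the disjoint union of non-empty sets $\Sigma_{ij}$.
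A directed edge of type $(i,j)$ carries a message from $\Sigma_{ij}$.
An \emph{update rule} $\varphi$ consists of maps $\varphi_{ij}$ from finite multisets over $\bigcup_h\Sigma_{hi}$ to $\Sigma_{ij}$.
(A rule which ignores types is included by tagging each message with the type of its edge.)
Given initial messages $\mu(0)$, Warning Propagation (WP) computes
$$
\mu_{v\to w}(t+1)=\varphi_{ij}\big(\{\!\{\mu_{u\to v}(t):uv\in E(\GG),\ u\neq w\}\!\}\big)\qquad\text{for $(v,w)$ of type $(i,j)$.}
$$
We call $\varphi$ \emph{monotone} if every $\Sigma_{ij}$ has a partial order with a least element such that $\varphi$ is order-preserving in each input.

A \emph{probability distribution matrix} $Q$ consists of a distribution $Q[i,j]$ on each $\Sigma_{ij}$, and we write $Q(\sigma)$ for the mass of $\sigma$.
Messages are \emph{drawn from $Q$} if they are independent and those of type $(i,j)$ have distribution $Q[i,j]$.
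We draw $\mu(0)$ from a matrix $Q_0$.
On the tree, one round of WP acts on these matrices by a map $\phi$.
We call $P$ the \emph{stable WP limit} of $Q_0$ if $\phi^t(Q_0)\to P$ and $P$ is a fixed point near which $\phi$ is a contraction.

\subsection{Main result}

Say that WP \emph{converges rapidly} if for every $\delta>0$ there is a $t_0$ such that \whp, for all $t\ge t_0$, the vectors $\mu(t)$ and $\mu(t_0)$ differ on fewer than $\delta n$ directed edges.
Theorem~1.3 of~\cite{CLR} asserts that this holds whenever $\GG$ satisfies Assumption~\ref{ass} and $Q_0$ has a stable WP limit.

\begin{proposition}\label{prop:false}
There is an instance in which $\GG$ is a random cubic graph, $|\Sigma|=2$ and $Q_0$ has a stable WP limit, but WP does not converge rapidly.
\end{proposition}

The corrected statement involves two quantities, defined formally in Section~\ref{sec:fp}.
The first is $\chi_t$, the probability that a message on the tree changes between times $t$ and $t+1$, summed over the edge types.
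The second is the spectral radius $\rho$ of a finite matrix which describes how a single change is passed on when all other messages are drawn from $P$.

\begin{theorem}\label{thm:main}
Let $\GG$ satisfy Assumption~\ref{ass}, let $P$ be the stable WP limit of $Q_0$ and draw $\mu(0)$ from $Q_0$.
Suppose that
\begin{equation}\label{eq:extra}
\text{$\varphi$ is monotone,}\qquad\text{or}\qquad\sum_{t\ge0}\chi_t<\infty,\qquad\text{or}\qquad\rho<1.
\end{equation}
Then for every $\delta>0$ there is a $t_0=t_0(\delta,\cZ,\varphi,Q_0)$ such that \whp
$$
\big|\{(v,w):\mu_{v\to w}(t)\neq\mu_{v\to w}(t_0)\text{ for some }t\ge t_0\}\big|<\delta|V|.
$$
Moreover, $t_0=O(\log(1/\delta))$ as $\delta\to0$.
\end{theorem}

Since $|V|=\Theta(n)$ \whp, this implies rapid convergence.
We write $\delta|V|$ so that $t_0$ does not depend on the implicit constant.
The sum in~\eqref{eq:extra} is finite whenever each message can change only a bounded number of times, as in a peeling process.
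The next result shows how little room there is to weaken~\eqref{eq:extra}.

\begin{proposition}\label{prop:rho}
Let $\GG$ satisfy Assumption~\ref{ass} and let $P$ be the stable WP limit of $Q_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rho<1$, then $\chi_t$ tends to zero exponentially fast.
\item If $\varphi$ is monotone, or if $\sum_t\chi_t<\infty$, then $\rho<1$.
\item If WP converges rapidly, then $\chi_t\to0$. If $\chi_t\to0$, then $\rho\le1$.
\end{enumerate}
\end{proposition}

Thus the assertion of~\cite{CLR} is true when $\rho<1$ and false when $\rho>1$.

\subsection{Discussion and related work}

The closest work is~\cite{CLR}, together with its precursor~\cite{WPRG} for the binomial random graph.
From these papers we take two ideas: to match half-edges which already carry messages, and to view late changes as a subcritical process.
Our condition $\rho<1$ expresses the subcriticality which~\cite[Proposition~6.3]{CLR} claims to deduce from stability.
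The proof given there equates the probability that two coupled messages differ with the total variation distance of their distributions.
This is only an inequality, since changes in opposite directions cancel in the distribution.
Particular peeling processes had been related to branching processes earlier, for instance in~\cite{Ibrahimi,Pittel,Riordan}; see~\cite{DPS} for recent work on deletion processes and local limits.

The gap between the two notions of stability is well known for recursions on trees, where Aldous and Bandyopadhyay~\cite{AB} studied it under the name of endogeny.
Warren~\cite{Warren} gave a criterion for endogeny on the binary tree in terms of the same spectral radius, and Proposition~\ref{prop:rho} is close in spirit to his result.
In physics, the matrix behind $\rho$ is used to predict whether WP converges and is said to describe bug proliferation~\cite{MMZ,WZ}.

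Our argument on the random graph also has familiar ingredients.
First moment counts of approximate WP fixed points appear for specific rules in~\cite{parity,XOR}.
Transferring exponentially unlikely events from a planted model is a technique of Achlioptas and Coja-Oghlan~\cite{Barriers}.
Enlarging a small exceptional set until no short path returns to it is a device used by {\L}uczak~\cite{Luczak}.

\subsection{Proof outline}

After many rounds, the messages on $\GG$ are \emph{typical}: their statistics at the vertices are close to those prescribed by $P$.
We then forget how they were obtained, and prove that \whp\ WP makes few changes from \emph{every} typical starting point.
The expected number of typical message vectors is at most $\eul^{\eta n}$, with $\eta$ as small as we wish.
It therefore suffices to fix the messages on the half-edges, match the half-edges at random, and obtain an exponentially small failure probability.

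To this end we start with the few exceptional vertices and repeatedly absorb two kinds of walk: short walks which return to the current set, and walks of length $\ell$ along which a change can travel.
When none is left, all future changes stay within distance $\ell$ of the set, for a deterministic reason.
Both kinds of walk are unlikely, so a union bound shows that the set remains small.

In this way we avoid the model of message histories in~\cite{CLR}, its coupling with $\GG$, and the marking process with its error classes and stopping conditions.

\subsection{Paper overview}

Section~\ref{sec:prereq} contains definitions and standard facts.
In Section~\ref{sec:planted} we count typical message vectors.
Section~\ref{sec:tree} concerns the tree and proves Propositions~\ref{prop:false} and~\ref{prop:rho}; for the case $\rho<1$ of the theorem, only Section~\ref{sec:decay} is needed from it.
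Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Prerequisites}\label{sec:prereq}

\subsection{Distributional fixed points}\label{sec:fp}

Let $\cZ_i=(\cZ_{i1},\ldots,\cZ_{ik})$ take values in $\NN_0^k$ and set $d_{ij}:=\Erw\cZ_{ij}$.
The type $(i,j)$ is \emph{admissible} if $d_{ij}>0$.
The set $\cK$ of admissible types is taken to be symmetric, as it must be for the trees below to be defined.
For $(i,j)\in\cK$, with $\mathbf e_j$ the $j$-th unit vector, let
\begin{equation}\label{eq:bias}
\pr(\cY_{ij}=z):=(z_j+1)\,\pr(\cZ_i=z+\mathbf e_j)/d_{ij}.
\end{equation}
Consider a vertex whose neighbours are generated by $\cZ_i$.
By~\eqref{eq:bias}, the expectation of a sum over its neighbours of type $j$ is $d_{ij}$ times the expectation of a single term in which the \emph{other} neighbours are generated by $\cY_{ij}$.

\begin{definition}
In the tree $\cT_i$ the root has type $i$ and has children according to $\cZ_i$.
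Every other vertex, of type $h$ and with a parent of type $h'$ say, independently has children according to $\cY_{hh'}$.
The tree $\cT_{ij}$ starts from a directed root edge $(u,v)$ of type $(i,j)\in\cK$, where $u$ is the only child of $v$, and grows from $u$ by the same rule.
\end{definition}

We direct the edges of $\cT_{ij}$ from child to parent.
The root edge forms \emph{level} $0$, and the edges leading into level $r$ form level $r+1$.
Given messages on level $r$, applying $\varphi$ level by level produces a message on the root edge, which we call the \emph{output}.

\begin{definition}
For $(i,j)\in\cK$, let $\phi(Q)[i,j]$ be the distribution of the output of $\cT_{ij}$ when level $1$ is drawn from $Q$.
Let $\dTV(Q,R):=\sum_{(i,j)\in\cK}\dTV(Q[i,j],R[i,j])$.
We call $P$ the \emph{stable WP limit} of $Q_0$ if $\phi^t(Q_0)\to P=\phi(P)$ and $\phi$ has a Lipschitz constant $\theta\in(0,1)$ with respect to $\dTV$ on a neighbourhood of $P$.
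\end{definition}

In this case $\dTV(\phi^t(Q_0),P)=O(\theta^t)$.
Let $X_{ij}(t)$ be the message on the root edge at time $t$ when WP is run on $\cT_{ij}$ with initial messages drawn from $Q_0$.
It is the output of the initial messages on level $t$, so its distribution is $\phi^t(Q_0)[i,j]$.
We set
$$
\chi_t:=\sum_{(i,j)\in\cK}\pr\big(X_{ij}(t)\neq X_{ij}(t+1)\big).
$$

\begin{definition}
A \emph{change} is an ordered pair of distinct messages of the same admissible type.
Let $(\sigma,\tau)$ and $(\sigma',\tau')$ be changes with $\sigma'\in\Sigma_{ij}$, and draw level $r$ of $\cT_{ij}$ from $P$.
An edge on level $r$ \emph{converts} $(\sigma,\tau)$ into $(\sigma',\tau')$ if it has the type of $\sigma$, overwriting its message by $\sigma$ gives output $\sigma'$, and overwriting it by $\tau$ gives output $\tau'$.
Let $T[(\sigma,\tau),(\sigma',\tau')]$ be the expected number of such edges for $r=1$, and let $\rho$ be the spectral radius of the matrix $T$.
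\end{definition}

For general $r$ the expected number of such edges is the corresponding entry of $T^r$.
This follows by induction, because the subtrees at level $1$ are independent and their outputs are again drawn from $P$.
We write $\|T^r\|$ for the sum of all entries of $T^r$, which decays exponentially if $\rho<1$.

\subsection{Assumptions on the model}

The \emph{type-degree sequence} of a graph records, for every vertex, its type and its number of neighbours of each type.
The following is~\cite[Assumption~2.10]{CLR}.

\begin{assumption}\label{ass}
For each $i$ we have $\pr(\|\cZ_i\|_1>x)\le\eul^{-\zeta(x)x}$, where $\zeta(x)\to\infty$ as $x\to\infty$.
Furthermore, the following hold for some $\Delta_0\to\infty$ with $\Delta_0=o(n^{1/10})$.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} $\Erw n_i=\Theta(n)$ and $\mathrm{Var}(n_i)=o(n^{8/5})$ for each $i$.
\item\label{A2} $\pr(\GG=G)=(1+o(1))\pr(\GG=G')$ for all simple graphs $G,G'$ with the same type-degree sequence.
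\item\label{A3} \Whp\ the maximum degree of $\GG$ is at most $\Delta_0$.
\item\label{A4} For each $i$ and $r$, \whp\ the empirical distribution of the rooted, typed balls of radius $r$ around the vertices of $V_i$ is within total variation distance $o(\Delta_0^{-2})$ of $\cT_i$ truncated at depth $r$.
\end{enumerate}
\end{assumption}

\begin{remark}
The offspring distribution printed in~\cite[Definition~2.2]{CLR} lacks the size bias in~\eqref{eq:bias}.
No model is lost by our choice.
Indeed, suppose that the assumption holds with some offspring distributions $\cY'_{ij}$.
Count the edges $(v,w)$ of type $(i,j)$ for which $v$ has neighbours $z+\mathbf e_j$, once from $v$ and once from $w$.
This gives $n_i(z_j+1)\pr(\cZ_i=z+\mathbf e_j)=n_jd_{ji}\pr(\cY'_{ij}=z)+o(n)$ \whp\ for every $z$, and so $\cY'_{ij}$ has the distribution~\eqref{eq:bias}.
\end{remark}

\subsection{Some standard consequences}

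Let $d(v)$ denote the degree of $v$ and $N_{ij}$ the number of directed edges of type $(i,j)$.
By~\ref{A1} and Chebyshev's inequality, and by~\ref{A3} and~\ref{A4} with $r=1$, \whp
\begin{equation}\label{eq:degrees}
n_i=\Theta(n),\qquad N_{ij}=n_id_{ij}+o(n),\qquad\sum_{v\in V}d(v)^2=O(n).
\end{equation}

\begin{lemma}\label{lem:local}
Fix $t$, and let $f(v)$ be a function of the messages sent and received by $v$ up to time $t$, with $|f(v)|\le1+d(v)$.
Then \whp\ $\sum_{v\in V_i}f(v)=n_i\Erw f(\text{root of }\cT_i)+o(n)$.
\end{lemma}

\begin{proof}
Vertices of degree above $L$ contribute $O(n/L)$ to either side, so we may assume that $f$ is bounded.
The value $f(v)$ is determined by the ball of radius $t+1$ around $v$ and its initial messages.
Hence by~\ref{A4} the conditional expectation of the sum given $\GG$ is as claimed.
Given $\GG$, the terms of two vertices at distance more than $2t+2$ are independent, and by~\ref{A4} \whp\ only $o(n^2)$ pairs are closer.
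Now apply Chebyshev's inequality.
\end{proof}

In particular, for fixed $t$, \whp
\begin{equation}\label{eq:onestep}
\big|\{(v,w):\mu_{v\to w}(t)\ne\mu_{v\to w}(t+1)\}\big|=\sum_{(i,j)\in\cK}n_id_{ij}\,\pr\big(X_{ij}(t)\neq X_{ij}(t+1)\big)+o(n).
\end{equation}

The only result beyond textbook material that we quote is the following; see~\cite[Theorems~1.1 and~6.1, Remark~6.2]{Janson}.
The bipartite case is due to Blanchet and Stauffer~\cite{BS}.

\begin{fact}\label{fact:simple}
If an ordinary or bipartite configuration model has $N\to\infty$ edges and the sum of its squared degrees is $O(N)$, then the probability that it is simple is bounded away from zero.
\end{fact}

\section{The planted model}\label{sec:planted}

\subsection{Labellings}

Condition on a type-degree sequence satisfying~\eqref{eq:degrees}, and on the set of edges of non-admissible types.
Our estimates will be uniform in these data.
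A vertex of type $i$ has one \emph{half-edge} of type $(i,j)$ for each neighbour of type $j$.
Let $\pi$ be a uniformly random perfect matching of the half-edges which pairs type $(i,j)$ with type $(j,i)$ and extends a fixed pairing representing the non-admissible edges.
It consists of a bounded number of independent configuration models, so by Fact~\ref{fact:simple} it is simple with probability $\Omega(1)$.
All simple outcomes arise from equally many matchings.
Therefore~\ref{A2} gives, for any set $\mathcal B$ of simple graphs,
\begin{equation}\label{eq:transfer}
\pr(\GG\in\mathcal B)=O\big(\pr(\pi\text{ yields a graph in }\mathcal B)\big).
\end{equation}

A \emph{labelling} $\Lambda$ gives each half-edge of type $(i,j)$ a label $(\xi,\sigma)\in\Sigma_{ji}\times\Sigma_{ij}$, consisting of its \emph{in-message} $\xi$ and its \emph{out-message} $\sigma$.
A matching \emph{fits} $\Lambda$ if it always pairs a label $(\xi,\sigma)$ with the reverse label $(\sigma,\xi)$.
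Thus the message vectors on a graph are exactly the labellings which its matching fits.
The \emph{planted model} for $\Lambda$ is $\pi$ conditioned on fitting $\Lambda$.

The \emph{star} of a vertex is the multiset of its labels.
Let $p_i$ be the distribution of the following random star: generate half-edges according to $\cZ_i$, draw their in-messages from $P$, and compute each out-message by applying $\varphi$ to the other in-messages.

\begin{definition}
Let $n_i(S)$ be the number of vertices of $V_i$ with star $S$.
A labelling, or a message vector, is \emph{$\eps$-typical} if
$$
\sum_i\sum_S(1+|S|)\,\big|n_i(S)-n_ip_i(S)\big|\le\eps n.
$$
\end{definition}

By~\eqref{eq:bias} and $\phi(P)=P$, a star with distribution $p_i$ contains the label $(\xi,\sigma)\in\Sigma_{ji}\times\Sigma_{ij}$ on average $d_{ij}P(\xi)P(\sigma)$ times.
So in an $\eps$-typical labelling the number $N(\xi,\sigma)$ of half-edges with this label satisfies
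\begin{equation}\label{eq:labels}
|N(\xi,\sigma)-\bar N(\xi,\sigma)|\le\eps n,\qquad\text{where}\quad\bar N(\xi,\sigma):=n_id_{ij}P(\xi)P(\sigma).
\end{equation}

\subsection{The first moment}

\begin{lemma}\label{lem:count}
For every $\eta>0$, if $\eps$ is small enough and $n$ is large enough, then
$$\sum_{\Lambda\ \eps\text{-typical}}\pr(\pi\text{ fits }\Lambda)\le\eul^{\eta n}.$$
\end{lemma}

\begin{proof}
Let $H$ denote entropy and set $\cH:=\sum_{(i,j)\in\cK}N_{ij}H(P[i,j])$.
By~\eqref{eq:labels}, the empirical distribution $q_{ij}$ of the labels of type $(i,j)\in\cK$ is within $O(\eps)$ of $P[j,i]\otimes P[i,j]$.

At most $\eul^{NH(q)}$ sequences of length $N$ have empirical distribution $q$.
Since $H$ is continuous and $N_{ij}=N_{ji}$, there are at most $\eul^{\cH+\eta n/3}$ choices for the in-messages of admissible types.
These determine the whole labelling except at the stars with $p_i(S)=0$, which contain at most $\eps n$ half-edges.
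There are at most $\eul^{\eta n/3}$ ways to choose and label those half-edges.
Hence at most $\eul^{\cH+2\eta n/3}$ labellings are $\eps$-typical.

Now fix one which some matching fits.
Two sets of size $N$ can be matched to each other in $N!$ ways, and a set of even size $N$ can be matched to itself in $(N-1)!!$ ways.
In both cases, by Stirling's formula, each set contributes $(N/\eul)^{N/2}$ up to a polynomial factor.
Taking products over admissible types, we obtain
$$
\pr(\pi\text{ fits }\Lambda)\le n^{O(1)}\frac{\prod_{\xi,\sigma}N(\xi,\sigma)^{N(\xi,\sigma)/2}}{\prod_{i,j}N_{ij}^{N_{ij}/2}}
=n^{O(1)}\exp\Big(-\frac12\sum_{(i,j)\in\cK}N_{ij}H(q_{ij})\Big)\le\eul^{-\cH+\eta n/3},
$$
because $H(q_{ij})$ is close to $H(P[j,i])+H(P[i,j])$.
\end{proof}

\section{Subcriticality: Proofs of Propositions~\ref{prop:false} and~\ref{prop:rho}}\label{sec:tree}

\subsection{The counterexample}

\begin{proof}[Proof of Proposition~\ref{prop:false}]
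Let $k=1$ and let $\GG$ be a uniformly random cubic graph on $2n$ vertices.
The expected number of cycles of any fixed length is bounded, so Assumption~\ref{ass} holds with $\cZ_1=3$, $\cY_{11}=2$ and $\Delta_0=\log n$.
Let $\Sigma=\{-1,1\}$, let $\varphi$ be the product of its inputs, and let $Q_0=P$ be uniform.
If $Q$ has mean $b$, then $\phi(Q)$ has mean $b^2$.
So $\phi$ has Lipschitz constant $1/2$ on $\{|b|\le1/4\}$, and $P$ is the stable WP limit of $Q_0$.

However, $X_{11}(t)$ is the product of the initial messages on level $t$.
Thus $X_{11}(t)$ and $X_{11}(t+1)$ are independent and uniform.
By~\eqref{eq:onestep}, for every fixed $t$, \whp\ $\mu(t)$ and $\mu(t+1)$ differ on $3n+o(n)$ directed edges.
\end{proof}

In this example $T$ is the $2\times2$ all-ones matrix, so $\rho=2$.

\subsection{A consequence of subcriticality}\label{sec:decay}

\begin{proof}[Proof of Proposition~\ref{prop:rho}(i)]
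Let $r\le t$ and condition on $\cT_{ij}$ down to level $r$.
Each edge on that level has a pair of messages at times $t-r$ and $t-r+1$.
These pairs are independent, and their first and second coordinates have outputs $X_{ij}(t)$ and $X_{ij}(t+1)$ respectively.
By altering each pair independently with probability $O(\theta^{t-r})$, we can give both coordinates the distribution prescribed by $P$.

Now switch from first to second coordinates one edge at a time.
At each switch the messages on the other edges are drawn from $P$, independently of the pair being switched.
So the expected number of switches which affect the output, summed over $(i,j)$, is at most $\|T^r\|$.
The expected size of level $r$ is at most $C^r$ for a constant $C$, and therefore
$
\chi_t\le\|T^r\|+O(C^r\theta^{t-r}).
$
Take $r=\lfloor ct\rfloor$ for a small constant $c>0$.
\end{proof}

\subsection{From stability to subcriticality}

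Let $I_r(\sigma,\tau)$ be the sum of row $(\sigma,\tau)$ of $T^r$, and let $I_r(\sigma,\sigma)=0$.
This is the expected number of edges on level $r$ at which $\sigma$ and $\tau$ give different outputs, summed over the types of the root edge.
Hence $I_r$ satisfies the triangle inequality.
Stability controls only a signed version of $I_r$.

\begin{lemma}\label{lem:signed}
For every change $(\sigma,\tau)$ and every $f:\Sigma\to\RR$,
$$
\sum_{(\sigma',\tau')}T^r[(\sigma,\tau),(\sigma',\tau')]\,\big(f(\tau')-f(\sigma')\big)=O(\theta^r).
$$
\end{lemma}

\begin{proof}
By the description of $T^r$ in Section~\ref{sec:fp}, the sum has the form $F_r(\tau)-F_r(\sigma)$.
So we may assume that $P(\sigma)>0$.
Obtain $P_x$ from $P$ by moving mass $x$ from $\sigma$ to $\tau$.
By the product rule, the sum is the right derivative at $x=0$ of $\sum_\xi f(\xi)\,\phi^r(P_x)(\xi)$.
Here we may differentiate under the expectation over the tree, because level $r$ has finite expected size.
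Finally, $\dTV(\phi^r(P_x),P)\le\theta^rx$ for small $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rho}(ii) and (iii)]
Suppose that $\varphi$ is monotone and that $\sigma$ is the least message of its type.
Then $(\sigma,\tau)$ is only converted into changes with $\sigma'<\tau'$.
Lemma~\ref{lem:signed} with a strictly increasing $f$ gives $I_r(\sigma,\tau)\to0$.
By the triangle inequality $T^r\to0$, so $\rho<1$.

If WP converges rapidly, then~\eqref{eq:onestep} shows that $\chi_t=O(\delta)$ for $t\ge t_0(\delta)$, so $\chi_t\to0$.

For the two remaining claims, assume that $\chi_t\to0$.
Let $\lambda=1$ if $\sum_t\chi_t<\infty$, and otherwise let $\lambda\in(0,1)$ be arbitrary.
For messages of the same admissible type, write $\sigma\sim\tau$ if $\lambda^rI_r(\sigma,\tau)\to0$.
This is an equivalence relation.
We show in three steps that any two such messages are equivalent.
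Then $\lambda\rho<1$, which proves both claims.

\emph{Step 1: late messages are equivalent.}
Let $x_t$ be the row vector, indexed by changes, with entries $\pr(X_{ij}(t)=\sigma,\,X_{ij}(t+1)=\tau)$.
An edge on level $1$ carries a given message $\xi$ of its type at both times $t$ and $t+1$ with probability at least $(1-\eta_t)P(\xi)$, where $\eta_t=O(\theta^t+\chi_t)$.
Bound $x_{t+1}$ from below by the outcomes in which exactly one of the $Y$ edges on level $1$ changes between these times.
Since $(1-\eta_t)^Y\ge1-\eta_tY$ and $\Erw Y^2<\infty$, there is a constant $C$ such that $x_{t+1}\ge(1-C\eta_t)x_tT$ entrywise for large $t$.
By the choice of $\lambda$, there is therefore an $s$ such that
$$
\lambda^rx_tT^r\le2x_{t+r}\qquad\text{for all $t\ge s$ and $r\ge0$.}
$$
The right-hand side tends to $0$ as $r\to\infty$, so $x_t$ is supported on equivalent pairs.
Thus almost surely $X_{ij}(t)\sim X_{ij}(s)$ for all $t\ge s$.

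\emph{Step 2: messages in the support of $P$ are equivalent.}
Choose $u\ge1$ such that the support of $\phi^u(Q_0)$ contains that of $P$, and condition on the tree down to level $s$.
The messages on level $s$ at time $u$ are independent of $X_{ij}(s)$, and their output is $X_{ij}(s+u)\sim X_{ij}(s)$.
They take every combination of values from the support of $P$ with positive probability, so all such combinations have equivalent outputs.
Hence if $P(\sigma),P(\tau)>0$, then row $(\sigma,\tau)$ of $T^s$ is supported on equivalent pairs.
As $T^{s+r}=T^sT^r$, it follows that $\sigma\sim\tau$.

\emph{Step 3: all messages are equivalent.}
A change $(\sigma,\tau)$ with $P(\sigma)>0$ is only converted into changes $(\sigma',\tau')$ with $P(\sigma')>0$, and likewise for the second coordinate.
So the restriction of $\lambda T$ to the changes with $P(\sigma)>0$ is block triangular, with one diagonal block for $P(\tau)>0$ and one for $P(\tau)=0$.
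The powers of the first block tend to zero by Step~2.
So do those of the second, by Lemma~\ref{lem:signed} with $f(\xi)=\mathbf 1\{P(\xi)=0\}$.
Hence the restriction has spectral radius less than $1$, and $\sigma\sim\tau$ whenever $P(\sigma)>0$.
Transitivity completes the proof.
\end{proof}

\section{Confining the changes: Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Proposition~\ref{prop:rho}(ii) we may assume that $\rho<1$.
The main step is the following.

\begin{proposition}\label{prop:uniform}
For every $\delta>0$ there is an $\eps>0$ such that \whp\ the following holds.
Whenever WP on $\GG$ is started from an $\eps$-typical message vector, fewer than $\delta|V|$ directed edges ever change their message.
\end{proposition}

We condition as in Section~\ref{sec:planted}.
We choose a large integer $\ell$, then a sufficiently small $\eps$, and then let $n$ be large.
The letter $C$ denotes constants which do not depend on $\ell$, $\eps$ or $n$.
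Set
$$
D:=\ell^2,\qquad m:=\lceil\eul^{-D}n\rceil,\qquad M:=3\ell Dm.
$$
In an $\eps$-typical labelling, call a vertex of type $i$ with star $S$ \emph{tame} if $|S|\le D$ and $p_i(S)>0$, and \emph{wild} otherwise.
At a tame vertex, the out-messages arise from the in-messages by $\varphi$, and every label has $\bar N>0$.
The tail bound on $\cZ_i$ shows that at most $m$ half-edges belong to wild vertices.

\subsection{Ears and fuses}

Fix a simple graph with an $\eps$-typical message vector $\mu$, and a vertex set $U$ containing all wild vertices.

\begin{definition}
A \emph{$U$-walk} of length $r\ge1$ is a non-backtracking walk $v_0v_1\ldots v_r$ such that $v_0\in U$ and $v_1,\ldots,v_{r-1}$ are distinct and lie outside $U$.
Write a message on $(v_0,v_1)$ and recompute the subsequent messages along the walk in order, taking all other inputs from $\mu$.
If this can produce $\tau\neq\mu_{v_{r-1}\to v_r}$ on the last edge, then the walk \emph{transmits} $\tau$.
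A $U$-walk is
\begin{itemize}
\item an \emph{ear} if $2\le r\le2\ell$ and $v_r\in U\cup\{v_1,\ldots,v_{r-1}\}$;
\item a \emph{fuse} if $r=\ell$ and it transmits some message.
\end{itemize}
A \emph{piece} is an ear or a fuse.
\end{definition}

\begin{lemma}\label{lem:confine}
Suppose that $U$ has no piece, and run WP from $\mu(0)=\mu$.
If $\mu_{v\to w}(t)\ne\mu_{v\to w}$, then $\mu_{v\to w}(t)$ is transmitted by a $U$-walk of length less than $\ell$ with last edge $(v,w)$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being vacuous.
If $v\in U$, take the walk $vw$.
Otherwise $v$ is tame, so some neighbour $u\neq w$ has $\mu_{u\to v}(t-1)\ne\mu_{u\to v}$.
By induction this message is transmitted by a $U$-walk $R$ of length less than $\ell$ with last edge $(u,v)$.

Suppose that there is a second such neighbour.
Following $R$ and then the reverse of the second walk gives a non-backtracking walk of length less than $2\ell$ which leaves $U$ and returns to it.
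Stopped when it first hits $U$ or itself, this is an ear.
So $u$ is unique.
Since $R$ is not an ear either, appending $w$ to $R$ gives a $U$-walk, and by the uniqueness of $u$ it transmits $\mu_{v\to w}(t)$.
Its length is at most $\ell$, and is not equal to $\ell$ because there is no fuse.
\end{proof}

\subsection{The absorption process}

We construct a set without pieces as follows.
Initially $U$ consists of the wild vertices, and their half-edges are placed in a list.
Examine the half-edges of the list in turn, each once.
If some piece begins with the current half-edge, then \emph{absorb} one such piece: add its vertices to $U$ and append the half-edges of the new vertices to the list.
Half-edges added at the same time are listed in a fixed order.

\begin{lemma}\label{lem:closed}
When the list is exhausted, $U$ has no piece.
\end{lemma}

\begin{proof}
Suppose that $v_0\ldots v_r$ is a piece with first half-edge $h$.
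If it is an ear with both ends in $U$, orient it so that $h$ comes later in the list than its last half-edge.
Then it was already a piece when $h$ was examined.
So some piece beginning with $h$ was absorbed, and $v_1\in U$, a contradiction.
\end{proof}

Each piece adds at most $2\ell$ vertices, all of them tame.
So after at most $m$ absorptions the list has length at most $m+2\ell Dm\le M$.
Moreover, every edge of a piece has an endpoint outside $U$ before the absorption and none afterwards.
Thus the edges of the absorbed pieces are all distinct.

\begin{lemma}\label{lem:few}
Let $\Lambda$ be an $\eps$-typical labelling which some matching fits.
In the planted model for $\Lambda$, the probability that the graph is simple and at least $m$ pieces are absorbed is at most $2^{-m}$.
\end{lemma}

\begin{proof}
A \emph{route} is a sequence $h_1,g_1,\ldots,h_r,g_r$ of half-edges, all with $\bar N>0$, such that $h_s$ and $g_s$ have reverse labels, while $g_s$ and $h_{s+1}$ are distinct half-edges of one tame vertex.
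Every piece traces a route in which each $h_s$ is matched to $g_s$.
Whether a route would form an ear or a fuse depends only on $\Lambda$ and $U$.

Suppose that we know at most $2\ell m$ pairs of the matching.
A further half-edge $h$ with label $(\xi,\sigma)$ and $\bar N(\xi,\sigma)>0$ is matched uniformly among the remaining half-edges with the reverse label.
We have $N(\sigma,\xi)=N(\xi,\sigma)$ and $\bar N(\xi,\sigma)\ge n/C$.
So by~\eqref{eq:labels} each possible partner has probability at most
$$
\frac1{N(\xi,\sigma)-4\ell m-1}\le w(h):=\frac{1+1/\ell}{\bar N(\xi,\sigma)}\le\frac Cn.
$$
Define the \emph{weight} of a route to be $\prod_sw(h_s)$.

We specify the first $m$ pieces by the set of positions of their first half-edges in the list, and then by their routes in order.
The earlier routes determine the current $U$ and the current list, and hence the half-edge $h_1$ with which the next route begins.
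Let $W$ bound the total weight of the routes from $h_1$ which would form a piece, for any such $U$ and $h_1$.
By the union bound, the probability in the lemma is at most
\begin{equation}\label{eq:union}
\binom MmW^m\le(3\eul\ell^3W)^m.
\end{equation}
It remains to show that $W$ can be taken exponentially small in $\ell$.

\emph{Ears.}
Given $h_s$, the number of choices for $g_s$ multiplied by $w(h_s)$ is at most $2$, and there are then at most $D$ choices for $h_{s+1}$.
The last half-edge $g_r$ belongs to $U$ or to an earlier vertex of the route, so there are at most $M$ choices for it.
The total weight of ears is therefore at most
$$
\sum_{r\le2\ell}(2D)^{r-1}\frac{CM}n\le\exp\big(-\ell^2+O(\ell\log\ell)\big).
$$

\emph{Fuses.}
Fix changes $(\sigma,\tau)$ and $(\sigma',\tau')$ with $\sigma'\in\Sigma_{ij}$, and fix $\xi\in\Sigma_{ji}$.
Consider the ordered pairs $(g,h)$ of distinct half-edges at a common tame vertex such that $g$ has in-message $\sigma$, the label of $h$ is $(\xi,\sigma')$, and overwriting $\sigma$ by $\tau$ at $g$ turns the out-message of $h$ into $\tau'$.
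There are finitely many tame stars, and as $\eps$ is small each of them has $n_i(S)\le(1+1/\ell)n_ip_i(S)$.
By~\eqref{eq:bias} and the definition of $T$, the number of these pairs is therefore at most
\begin{equation}\label{eq:pairs}
(1+1/\ell)\,n_id_{ij}\,P(\xi)P(\sigma)\,T[(\sigma,\tau),(\sigma',\tau')].
\end{equation}

Let $y_r$ be the smallest non-negative row vector, indexed by changes, with the following property.
For every half-edge $g$ whose in-message $\sigma$ has $P(\sigma)>0$, the routes of length $r$ from $h_1$ to $g_r=g$ which transmit $\tau$ have total weight at most $y_r(\sigma,\tau)/P(\sigma)$.
The entries of $y_1$ are at most $C/n$.

Now fix a half-edge with label $(\sigma',\xi)$.
A route of length $r+1$ which ends there and transmits $\tau'$ extends a route of length $r$ which transmits some $\tau$, and $(g_r,h_{r+1})$ is one of the pairs counted in~\eqref{eq:pairs}.
The extension multiplies the weight by $(1+1/\ell)/(n_id_{ij}P(\xi)P(\sigma'))$.
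The factors $n_id_{ij}P(\xi)$ and $P(\sigma)$ cancel, and we obtain
$$
y_{r+1}\le(1+1/\ell)^2\,y_rT.
$$
Summing over the $O(n)$ choices of the last half-edge and the transmitted message, we see that fuses have total weight at most $C\|T^{\ell-1}\|$.

Since $\rho<1$, both totals are exponentially small in $\ell$.
For large $\ell$, the bound~\eqref{eq:union} is thus at most $2^{-m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Apply Lemma~\ref{lem:count} with $\eta=\eul^{-D}/2$.
By Lemma~\ref{lem:few} and~\eqref{eq:transfer}, the probability that some $\eps$-typical message vector on $\GG$ leads to $m$ or more absorptions is $O(\eul^{\eta n}2^{-m})=o(1)$.
Otherwise, by Lemma~\ref{lem:closed}, each such vector has a set $U$ with no piece and with at most $M$ half-edges.
By Lemma~\ref{lem:confine}, the number of directed edges which ever change is at most the number of $U$-walks of length less than $\ell$.
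This is at most $MD^\ell=3\ell^{2\ell+3}\lceil\eul^{-\ell^2}n\rceil$, which is less than $\delta|V|$ for large $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:rho}(i) we can choose $t_0=O(\log(1/\delta))$, depending only on $\delta,\cZ,\varphi,Q_0$, such that $\max_{i,j}d_{ij}\cdot\sum_{t\ge t_0}\chi_t<\delta/3$.
Let $\eps$ be given by Proposition~\ref{prop:uniform} for $\delta/2$.

Let $p_i^{(t)}$ be the distribution of the star at the root of $\cT_i$ at time $t$.
Its in-messages are drawn from $\phi^t(Q_0)$.
Its out-messages arise from them by $\varphi$, unless some in-message changed between times $t-1$ and $t$.
Given that the root has degree $d$, this star can therefore be coupled with a star from $p_i$ with failure probability $O(d(\theta^t+\chi_{t-1}))$.
As $\Erw\|\cZ_i\|_1^2<\infty$, it follows that
$$
\sum_S(1+|S|)\,\big|p_i^{(t)}(S)-p_i(S)\big|\to0\qquad\text{as }t\to\infty.
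$$
Apply Lemma~\ref{lem:local} to each star of size at most $L$, and recall from~\eqref{eq:degrees} that larger stars contribute $O(n/L)$.
Taking $L$ large, we find a constant $t_1\ge t_0$ such that $\mu(t_1)$ is $\eps$-typical \whp

By~\eqref{eq:onestep}, \whp\ at most $\delta|V|/3+o(n)$ directed edges change their message between times $t_0$ and $t_1$.
By Proposition~\ref{prop:uniform}, \whp\ fewer than $\delta|V|/2$ do so after time $t_1$.
The theorem follows.\qed

\section{Concluding remarks}

Among the instances covered by the statement in~\cite{CLR}, the only ones that we have not decided are those in which $\chi_t\to0$ but $\sum_t\chi_t=\infty$.
By Proposition~\ref{prop:rho} they all have $\rho=1$, so their change process is not subcritical.
By~\eqref{eq:onestep}, the conclusion cannot hold for them with $t_0=O(\delta^{-c})$ for any $c<1$.
We do not know whether it always holds with some larger $t_0$.

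\end{document}
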